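# Critical Magnetoresistance in the Metallic Phase of the Intermediate Valence Model for Tl₂Mn₂O₇

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the doped, metallic phase of the intermediate valence model for Tl₂Mn₂O₇, with the local spins distributed as in the three-dimensional Ising model. We prove that at weak hybridization the Kubo conductivity, at a broadening much smaller than the scattering rate, is given by the Boltzmann equation with the exact spin structure factor and its vertex corrections. This holds at every non-critical temperature and field. Above $T_c$ the resistivity is then shown to measure, within constant factors, the susceptibility of a region one Fermi wavelength across. At the Curie point the ratio $\rho(0)/\rho(B)$ grows without bound as the carrier concentration $x$ decreases, at least as $x^{-1/3}$ and at most as $x^{-2/3}$, in any fixed field. With molecular field spins the same ratio is only $1/(1-m^2)$.

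---

In the manganese perovskites the link between conduction and magnetic order is usually traced to double exchange [1], which needs a large fraction of mixed valent ions. The pyrochlore Tl₂Mn₂O₇ has only about 0.005 carriers per formula unit, yet it shows colossal magnetoresistance (MR) near $T_c\approx140$ K [2]. Above $T_c$ the data follow $1-\rho(B)/\rho(0)\approx C_{\rm MR}\,m^2$, where $m$ is the reduced magnetization and $C_{\rm MR}\approx15$ [2,3].

Ventura and Alascio [4] described the compound by intermediate valence (IV) ions hybridized with a conduction band. They combined the coherent potential approximation (CPA), a Weiss molecular field and a relaxation time formula, and obtained numerically an MR maximum near $T_c$. Foglio and Barberis [5] refined the calculation with approximate Green functions for Hubbard operators.

Majumdar and Littlewood [3] stressed instead the critical spin correlations, which a single-site theory omits. They used the Born formula of de Gennes and Friedel [6] with Ornstein–Zernike correlations, and found an enhancement of order $x^{-2/3}$. Both approximations are known to need care near $T_c$ [7]. Proofs of kinetic and diffusive behaviour are available for Gaussian or site-independent potentials [8–10]. We know of none for the potential created by interacting Ising spins, which is neither.

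Here we derive the resistivity of the metallic IV model from the Kubo formula without these approximations (Theorem 1). We then bound its critical MR with no assumption on the form of the correlations (Theorem 2). The limiting kinetic equation is the one anticipated in Ref. [6]. What is new is its proof for Ising disorder and the critical bounds.

We work on $\mathbb Z^3$, with $\hbar$, $k_B$, the lattice constant and the hopping equal to one. The conduction band is the operator $K$ with dispersion $\epsilon(k)=2\sum_{i=1}^3(1-\cos k_i)$. The model of Ref. [4] conserves the orientation $s_j=\pm1$ of each ion, and electrons of spin $\alpha=\pm$ hybridize only with ions having $s_j=\alpha$. Let $P_\alpha=(1+\alpha s)/2$ project onto those sites. The one-electron Hamiltonians are

$$
H_\alpha=\begin{pmatrix}K&VP_\alpha\\ VP_\alpha&\Delta_\alpha\end{pmatrix},\qquad \Delta_\alpha=\Delta-\alpha\mu_DB, \tag{1}
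$$

acting on $\ell^2(\mathbb Z^3)\oplus P_\alpha\ell^2(\mathbb Z^3)$.

As in Refs. [3,4], the spins are static and their distribution is not affected by the carriers. We take it to be the plus state of the nearest-neighbour Ising model, with weight $\exp(\kappa\sum_{\langle ij\rangle}s_is_j+h\sum_js_j)$. Here $\kappa=J/T\ge0$ and $h=\mu_1B/T\ge0$. Brackets denote the average over spins, and

$$
m=\langle s_0\rangle,\qquad S(k)=\sum_je^{ik\cdot j}\langle s_0;s_j\rangle,\qquad \chi=S(0).
$$

Except at the critical point $(\kappa_c,0)$, the truncated correlation $\langle s_0;s_j\rangle$ is nonnegative and decays exponentially [11]. Hence $S$ is smooth, and

$$
\frac1{2\cosh^2(6\kappa+h)}\le S(k)\le\chi . \tag{2}
$$

For the lower bound, condition on one sublattice. The spins of the other are then independent, with variances at least $\cosh^{-2}(6\kappa+h)$. Averaging over the two choices of sublattice bounds the variance of any sum $\sum_j\varphi_js_j$, and hence $S$, from below.

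The current involves only the conduction orbitals, with velocity $v(k)=2\sin k_1$. Let $G_\alpha$ be the conduction block of $(H_\alpha-E-i\eta)^{-1}$, and let ${\rm tr}\,Y=\langle Y_{00}\rangle$ be the trace per site. The Kubo–Greenwood conductivity is

$$
\frac1\rho=\frac{e^2}{\pi}\sum_\alpha\int dE\,\bigl(-f'(E)\bigr)\,{\rm tr}\,\bigl(v\,{\rm Im}G_\alpha\,v\,{\rm Im}G_\alpha\bigr). \tag{3}
$$

The chemical potential in the Fermi function $f$ is fixed by the filling $n=1+x$.

Momentum integrals carry the measure $d^3k/(2\pi)^3$. Define $E_F$ by $x=2\int 1_{\epsilon<E_F}$. We assume $0<E_F<4$, so that the Fermi surface is closed. We also assume $\Delta<E_F$, so that the Fermi level lies above the local level, as in Ref. [4]. The limit we consider is

$$
V\to0,\qquad V^{4+a}\le\eta,\qquad \eta/V^4\to0,\qquad T\ln(1/V)\to0, \tag{4}
$$

with $x,\Delta,\kappa,h$ fixed, so that $J$ and $B$ scale with $T$. The spin-disorder scattering rate is of order $V^4$. The broadening is therefore negligible in comparison, and the carriers are degenerate.

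Let $\nu$ be the measure $\delta(\epsilon(k)-E)\,d^3k/(2\pi)^3$, with total mass $N$ and scalar product $(\cdot,\cdot)$. The collision operator is

$$
(L_E\varphi)(k)=2\pi\int S(k-p)\,[\varphi(k)-\varphi(p)]\,\nu(dp). \tag{5}
$$

By (2) it is invertible on functions of zero mean, such as $v$, uniformly for $E$ in compact subsets of $(0,4)$.

**Theorem 1.** *There is a numerical constant $a>0$ such that, for every $(\kappa,h)\ne(\kappa_c,0)$, the limit (4) gives $\rho/\rho_0\to r(\kappa,h,x)$, where*

$$
\rho_0=\frac{\pi V^4N}{4e^2(E_F-\Delta)^2\,(v,v)},\qquad r=\frac{(v,v)}{2\pi N\,(v,L_{E_F}^{-1}v)}, \tag{6}
$$

*and $\nu$ is taken at $E=E_F$.*

The scale $\rho_0$ does not depend on temperature or field. The proof follows the strategy of Black, Drogin and Hernández [9] for independent Gaussian potentials: a priori resolvent bounds, then concentration, then self-consistent equations. We must supply a substitute for independence and Gaussianity, and control a momentum-dependent self-energy and current vertex. There are seven steps.

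*(i) Approximation by a field of finite range.* We use monotone coupling from the past [12]. Attach to each site $j$ an independent variable $\xi_j$, consisting of a Poisson clock on $(-\infty,0]$ with uniform random marks. Run the heat-bath dynamics from the remote past in the cube $B(j,R)$ of radius $R$, with plus boundary spins. Call $s_j^R$ the value at $j$ at time zero.

This variable depends only on the $\xi$ in $B(j,R)$, and it is the central spin of an exact sample of the plus measure in that cube. By monotonicity $s^R$ decreases, as $R\to\infty$, to a field $s$ distributed according to the plus state.

To estimate the difference, condition the spins $u$ on the outer boundary of $B(0,R)$ to be $+1$, one after another. Each conditioning raises the mean of $s_0$ by $\langle s_0;s_u\rangle'/(1+\langle s_u\rangle')$, where the prime denotes the state already conditioned. By the GHS inequality [13] this is at most $\langle s_0;s_u\rangle$. Therefore

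$$
{\rm Prob}(s_0^R\ne s_0)=\tfrac12\bigl(\langle s^R_0\rangle-m\bigr)\le\tfrac12\sum_u\langle s_0;s_u\rangle\le Ce^{-cR}. \tag{7}
$$

*(ii) The scalar problem.* For small $\lambda>0$ put $R=\lceil\ln^2\lambda\rceil$ and

$$
w_j=\alpha\bigl(s^R_j-\langle s^R_j\rangle\bigr),\qquad G=(K+\lambda w-z)^{-1},\qquad z=E+i\eta .
$$

Here $E$ lies in a compact subinterval of $(0,4)$ and $\lambda^{2+a}\le\eta\le\lambda^2$. Note that $|w_j|\le2$ and $G_{ij}=G_{ji}$. The covariance $D(j)=\langle w_0w_j\rangle$ vanishes outside $B(0,2R)$. Its Fourier transform $S_R$ is nonnegative. By (7), $S_R-S=O(\lambda^\infty)$ uniformly, meaning smaller than every power of $\lambda$.

We write $y\lesssim y'$ if $|y|\le C\lambda^{-\ell a}y'$ with a numerical constant $\ell$, uniformly in $E$, $\eta$ and the lattice sites. In particular $R\lesssim1$. Steps (iii)–(vi) prove that

$$
\lambda^2\,{\rm tr}\,(v\,{\rm Im}G\,v\,{\rm Im}G)-\pi\bigl(v,(\gamma+L_E)^{-1}v\bigr)\lesssim\lambda^{1/6},\qquad \gamma=2\eta/\lambda^2. \tag{8}
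$$

*(iii) A priori bounds.* Fix a site $y$. We show that the following holds outside an event of probability $O(\lambda^\infty)$. For every real potential $w'$ with $|w'|\le2$ that differs from $w$ on at most $(8R+1)^3$ sites, the resolvent $G'$ satisfies

$$
\|G'\delta_y\|_\infty\lesssim1,\qquad \|G'\delta_y\|_4\lesssim\lambda^{-5/12},\qquad \|G'\delta_y\|_2\lesssim\lambda^{-1}. \tag{9}
$$

On the exceptional event we always use $\|G'\|\le1/\eta$, so (9) also holds for every fixed moment.

Let $\eta_0=\lambda^{2-a}$, $z_0=E+i\eta_0$ and $A=|K-z_0|^{-1/2}$. Then

$$
\|A\|^2\le\eta_0^{-1},\qquad \|A\delta_j\|_2^2\le C\ln(1/\eta_0),\qquad \|A\|_{2\to4}^2=\|A^2\|_{4/3\to4}\le C\eta_0^{-5/12}. \tag{10}
$$

The first bound is immediate, and the second holds because the density of states of $K$ is bounded.

For the third, take a smooth periodic function $0\le\theta\le1$ that equals 1 for $|\cos k|\le1/8$ and 0 for $|\cos k|\ge1/4$. Write $\theta_i=\theta(k_i)$. On the support of $\theta_1\theta_2\theta_3$ we have $\epsilon\ge9/2$. That part of $A^2$ is thus bounded on $\ell^2$, and hence from $\ell^{4/3}$ to $\ell^4$.

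The remaining cutoff is $(1-\theta_1)+\theta_1(1-\theta_2)+\theta_1\theta_2(1-\theta_3)$. Multiply any of these terms by $e^{-it\epsilon}$. The kernel factorizes into three one-dimensional integrals. By van der Corput's lemma, one is $O(|t|^{-1/2})$ and the other two are $O(|t|^{-1/3})$. Interpolation with the $\ell^2$ bound gives the norm $C|t|^{-7/12}$ from $\ell^{4/3}$ to $\ell^4$. Now (10) follows by integrating

$$
A^2=\frac1\pi\int_{-\infty}^\infty \mathsf K_0(\eta_0|t|)\,e^{-it(K-E)}dt,
$$

where $\mathsf K_0$ is the modified Bessel function.

Next restrict the potential to the cube $\Lambda=B(y,\lambda^{-10})$, and call the resulting resolvent $G_\Lambda$. The commutator of $G_\Lambda$ with a coordinate has norm at most $2\eta^{-2}$, so $\|1_{\Lambda^c}G_\Lambda\delta_y\|_2\le C\lambda^{10}\eta^{-2}$. The resolvent identity gives $\|(G'-G_\Lambda)\delta_y\|_2\le C\lambda^{11}\eta^{-3}\le1$. It is enough to prove (9) for $G_\Lambda$.

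Split $\Lambda$ into its $(2R+1)^3$ residue classes modulo $2R+1$. Within one class the rank-one operators $Z_j=w_jA|j\rangle\langle j|A$ are independent and centered. They act on a space of dimension at most $|\Lambda|$. Their squares are bounded by deterministic operators whose sum has norm at most $\omega=4\|A\delta_0\|_2^2/\eta_0$. The matrix Hoeffding inequality [14] states that

$$
{\rm Prob}\Bigl(\bigl\|\textstyle\sum_jZ_j\bigr\|\ge t\Bigr)\le2|\Lambda|\,e^{-t^2/8\omega}.
$$

Take $t=\eta_0^{-1/2}\ln^2\lambda$ and sum over the classes. Replacing $w$ by $w'$ adds at most $CR^3\|A\delta_0\|_2^2$ to the norm. With probability $1-O(\lambda^\infty)$ we therefore have, for all allowed $w'$,

$$
\lambda\|Aw'1_\Lambda A\|\le\lambda^{a/2}\,|\ln\lambda|^{C}\le\tfrac12 .
$$

Since $A(K-z_0)A$ is unitary, $G_\Lambda(z_0)=A\Theta_0A$ with $\|\Theta_0\|\le2$. With $\zeta=z-z_0$,

$$
G_\Lambda(z)=G_\Lambda(z_0)+\zeta\,G_\Lambda(z_0)^2+\zeta^2G_\Lambda(z_0)G_\Lambda(z)G_\Lambda(z_0).
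$$

Thus $G_\Lambda(z)=A\Theta A$ with $\|\Theta\|\le6+4\eta_0/\eta\lesssim1$. The three bounds (9) follow from (10).

*(iv) Fluctuations and integration by parts.* Resampling $\xi_y$ changes $w$ only in $B(y,R)$. The new resolvent $G^{(y)}$ has the same law as $G$, and

$$
|G_{ij}-G^{(y)}_{ij}|\le4\lambda\sum_{u\in B(y,R)}|G_{iu}|\,|G^{(y)}_{uj}|.
$$

The Efron–Stein and Cauchy–Schwarz inequalities give, for all $i,j$,

$$
{\rm Var}\,G_{ij}\le C\lambda^2R^6\,\bigl\langle\|G\delta_0\|_4^4\bigr\rangle\lesssim\lambda^{1/3}. \tag{11}
$$

We also need an approximate integration by parts, of the kind used for correlated random matrices [15]. Let $F(w)$ be smooth, with scalar or Hilbert space values, and let $\partial_u=\partial/\partial w_u$. Then

$$
\Bigl\|\langle w_iF\rangle-\sum_uD(i-u)\langle\partial_uF\rangle\Bigr\|\le CR^6\,\bigl\langle\sup\|\partial_u\partial_{u'}F(w')\|\bigr\rangle . \tag{12}
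$$

The supremum is over $u,u'\in B(i,4R)$, and over potentials $|w'|\le2$ that agree with $w$ outside that cube.

To prove (12), let $w^{(1)}$ and $w^{(2)}$ be $w$ with the entries in $B(i,2R)$ and $B(i,4R)$, respectively, set to zero. Expand $F(w)$ to first order about $w^{(1)}$. The constant term drops out, because $w_i$ is centered and independent of $w^{(1)}$. In the linear term replace $\partial_uF(w^{(1)})$ by $\partial_uF(w^{(2)})$, which is independent of $w_iw_u$ for $u\in B(i,2R)$. Factorize the average, and then replace $w^{(2)}$ by $w$. The Taylor remainder and both replacements are bounded by the right side of (12).

*(v) The spectral function.* The average $\langle G\rangle$ is a Fourier multiplier $g(k)$, with ${\rm Im}\,g\ge0$. Average the row $i=0$ of the identity $(K-z)G+\lambda wG=1$. Apply (12) to the vector $F=G_{0\,\cdot}$, using $\partial_uG=-\lambda G|u\rangle\langle u|G$.

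By (9), the remainder contributes $\lesssim\lambda^2$ in $\ell^2$. By (9) and (11), factorizing the terms $\lambda^2D(u)\langle G_{0u}G_{u\,\cdot}\rangle$ costs $\lesssim\lambda^2\lambda^{1/6}\lambda^{-1}$. Hence

$$
(\epsilon-z-\Sigma)\,g=1+\mathcal E,\qquad \Sigma=\lambda^2S_R*g,\qquad \|\mathcal E\|_{L^2}\lesssim\lambda^{7/6}. \tag{13}
$$

The self-energy has ${\rm Im}\,\Sigma\ge0$. It is a trigonometric polynomial of degree at most $2R$ with coefficients $\lesssim\lambda^2$, so $\|\Sigma\|_{C^3}\lesssim\lambda^2$.

Put $g_0=(\epsilon-z-\Sigma)^{-1}$. Both $\eta$ and $|\epsilon-E|-\eta-|\Sigma|$ are at most $|g_0|^{-1}$, and $|\Sigma|\lesssim\eta$. So $|g_0|\lesssim(|\epsilon-E|+\eta)^{-1}$ and $\|g_0\|_{L^2}\lesssim\lambda^{-1}$. It follows that

$$
\|g-g_0\|_{L^1}=\|g_0\mathcal E\|_{L^1}\lesssim\lambda^{1/6}.
$$

Now integrate $g_0$ against a smooth function $\varphi$. Away from the surface $\epsilon=E$ it differs from $(\epsilon-E)^{-1}$ by $\lesssim\lambda^2$. Near the surface insert a fixed smooth cutoff, on whose support $\nabla\epsilon\ne0$, and write

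$$
g_0=i\int_0^\infty e^{-it(\epsilon-z-\Sigma)}dt .
$$

The integrand has modulus at most one, and $\nabla\epsilon\cdot\nabla(\epsilon-\Sigma)$ stays away from zero. Two integrations by parts along $\nabla\epsilon$ bound the momentum integral by $Ct^{-2}\|\varphi\|_{C^2}$. The same bound holds with $\Sigma=\eta=0$, and the two integrands differ by $\lesssim t\lambda^2$. Since $\int_0^\infty\min(t\lambda^2,t^{-2})\,dt=C\lambda^{2/3}$, we obtain for real $\varphi$

$$
\int\varphi\,{\rm Im}\,g-\pi\int\varphi\,d\nu\lesssim\lambda^{1/6}\|\varphi\|_{C^2}. \tag{14}
$$

*(vi) The current vertex.* Let $Y=GvG^*$, and let $X(k)$ be the real multiplier $\langle Y\rangle$. By (9), $Y_{ij}\lesssim\lambda^{-2}$. From $-2GG^*\le Y\le2GG^*$ we also get $\int|X|\lesssim\lambda^{-2}$.

The exact identity $[K+\lambda w,Y]-2i\eta Y=vG^*-Gv$ has the average

$$
2\eta X+i\lambda\langle[w,Y]\rangle=2v\,{\rm Im}\,g, \tag{15}
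$$

because $K$ commutes with $\langle Y\rangle$. Apply (12) to both terms of $(w_i-w_j)Y_{ij}$, with

$$
\partial_uY_{ij}=-\lambda\,(G_{iu}Y_{uj}+Y_{iu}G^*_{uj}).
$$

Each second derivative is $\lambda^2$ times a sum of products of one entry of $Y$ and two resolvent entries. It is thus $\lesssim1$. Factorizing the averages with (11) changes each entry of $\lambda\langle[w,Y]\rangle$ by $\lesssim\lambda^2\lambda^{1/6}\lambda^{-2}$. Up to an error whose entries are all $\lesssim\lambda^{1/6}$, we find

$$
\begin{aligned}
i\lambda\langle[w,Y]\rangle&\simeq-i\lambda^2\bigl[(S_R*g)X+(S_R*X)\bar g-g\,(S_R*X)-X(S_R*\bar g)\bigr]\\
&=2\lambda^2\bigl[X\,(S_R*{\rm Im}\,g)-{\rm Im}\,g\,(S_R*X)\bigr].
\end{aligned}
$$

Integrate (15) against a smooth real function $b(k)$. Its Fourier coefficients are summable, so the error remains $\lesssim\lambda^{1/6}$. Since $S_R$ is even,

$$
\lambda^2\!\int X\,\bigl[\gamma b+2b\,(S_R*{\rm Im}\,g)-2S_R*(b\,{\rm Im}\,g)\bigr]-2\!\int b\,v\,{\rm Im}\,g\lesssim\lambda^{1/6}. \tag{16}
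$$

Let $\varphi=(\gamma+L_E)^{-1}v$ on the surface $\epsilon=E$, and choose

$$
b=\frac{v+2\pi S*(\varphi\nu)}{\gamma+2\pi S*\nu}.
$$

By (2), this function is smooth on the whole Brillouin zone, with uniformly bounded derivatives. It equals $\varphi$ on the surface. Consequently

$$
\gamma b+2\pi b\,(S*\nu)-2\pi S*(b\nu)=v\quad\text{for every }k.
$$

By (14), the square bracket in (16) equals $v$ up to a uniform error $\lesssim\lambda^{1/6}$. Using $\lambda^2\int|X|\lesssim1$, and (14) once more for the last term, we conclude that

$$
\lambda^2\,{\rm tr}\,(vGvG^*)-2\pi(v,\varphi)\lesssim\lambda^{1/6}.
$$

Finally,

$$
{\rm tr}\,(v\,{\rm Im}G\,v\,{\rm Im}G)=\tfrac12{\rm tr}\,(vGvG^*)-\tfrac12{\rm Re}\,{\rm tr}\,(vGvG).
$$

The operator $GvG$ is, up to a phase, the commutator of $G$ with the first coordinate. Hence ${\rm tr}\,(vGvG)$ involves only two nearest-neighbour entries of $G$, and is $\lesssim1$. This proves (8). We fix $a$ so small that all the errors above vanish as $\lambda\to0$.

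*(vii) Return to the IV model.* Eliminating the local orbitals gives exactly

$$
G_\alpha=\Bigl[K+\frac{V^2}{z-\Delta_\alpha}P_\alpha-z\Bigr]^{-1}.
$$

Take a closed interval $I\subset(\max(0,\Delta),4)$ with $E_F$ in its interior. For $E\in I$ put $\lambda=V^2/[2(E-\Delta_\alpha)]$. The potential in $G_\alpha$ is then

$$
\lambda(1+\alpha m)+\lambda\alpha(s-m)+Z,\qquad \|Z\|\le C\lambda\eta .
$$

The first term shifts $E$ by $O(\lambda)$. Let $G$ be the resolvent of step (ii) at the shifted energy. In the norm $\|Y\|_{\rm HS}=({\rm tr}\,Y^*Y)^{1/2}$ we have $\|G\|_{\rm HS}\lesssim\lambda^{-1}$. The resolvent identity and (7) give

$$
\|G_\alpha-G\|_{\rm HS}\le C\lambda\|G\|_{\rm HS}+O(\lambda^\infty)\lesssim1 .
$$

The traces in (3) and (8) therefore differ by $\lesssim\lambda^{-1}$, which is negligible against $\lambda^{-2}$.

The hybridization has norm at most $V$, so it displaces the integrated density of states by at most $V$ in energy. At $V=0$ the local levels hold one electron per site. Hence the chemical potential tends to $E_F$.

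Energies outside $I$ contribute at most $C\eta^{-2}e^{-c/T}\to0$ to (3). On $I$ we have $\gamma\to0$, the convergence in (8) is uniform, and $(v,L_E^{-1}v)$ is continuous in $E$. Summing over $\alpha$ gives

$$
V^4/\rho\to8e^2(E_F-\Delta)^2\,(v,L_{E_F}^{-1}v),
$$

which is (6). ∎

We turn to the dependence of $r$ on temperature, field and density. The function $r$ does not involve $\Delta$, and for $\Delta\le0$ Theorem 1 applies at arbitrarily small $x$. Define $k_F$ by $2-2\cos k_F=E_F$. For $E_F\le2$, $x$ is comparable with $k_F^3$. The zero-field susceptibility within a Fermi wavelength is

$$
\chi_F=\sum_je^{-k_F^2|j|^2/2}\,\langle s_0s_j\rangle_{\kappa,0}.
$$

Let $m_c(h)$ be the magnetization at $\kappa_c$.

**Theorem 2.** *(a) For $(\kappa,h)\ne(\kappa_c,0)$ one has $r\le\chi(\kappa,h)$ at every density, and $r\to\chi(\kappa,h)$ as $x\to0$.*

*(b) There are numerical constants $c,C>0$ such that, for $0<E_F\le2$ and $\kappa_c/2\le\kappa<\kappa_c$,*

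$$
c\,\chi_F\le r(\kappa,0,x)\le C\,\chi_F. \tag{17}
$$

*(c) For $0<E_F\le2$ and every $h>0$, all limit points as $\kappa\uparrow\kappa_c$ of the MR ratio obey*

$$
c\,\frac{h}{m_c(h)}\,x^{-1/3}\le\frac{r(\kappa,0,x)}{r(\kappa,h,x)}\le C\cosh^2(6\kappa_c+h)\;x^{-2/3}. \tag{18}
$$

*Proof.* The quadratic form of (5) is $\pi\iint S(k-p)[\varphi(k)-\varphi(p)]^2\,d\nu\,d\nu$. It increases with $S$, and $S\equiv1$ gives $r=1$. The Cauchy–Schwarz inequality gives $(v,v)^2\le(v,Lv)(v,L^{-1}v)$. Together these yield the usual variational bounds

$$
\min_{k,p}S(k-p)\le r\le\frac{\iint S(k-p)\,[v(k)-v(p)]^2\,d\nu\,d\nu}{\iint[v(k)-v(p)]^2\,d\nu\,d\nu}, \tag{19}
$$

with $k,p$ on the Fermi surface. Part (a) follows from (2) and the continuity of $S$.

For (b), let $\Phi(q)=S(q,0,0)$. We use these consequences of reflection positivity, valid for $h=0$ and $\kappa<\kappa_c$ (Ref. [16], Proposition 5.4 and Corollary 5.5):

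1. $S(p)$ decreases in each $|p_i|\in[0,\pi]$.
2. $(1-\cos q)\Phi(q)$ increases on $[0,\pi]$.
3. $S(p)\ge\Phi(|p|_1)-C/\kappa$ for $p\in[-\pi/2,\pi/2]^3$.

We also use the infrared bound $S(p)\le C/(\kappa|p|^2)$ [17]. Properties 1 and 2 imply

$$
S(p)\le\Phi(|p|_\infty)\le C\,\Phi(k_F)\max\bigl(1,\,k_F^2/|p|_\infty^2\bigr). \tag{20}
$$

First we compare $\chi_F$ with $\Phi(k_F)$, as in the proof of the sliding-scale infrared bound [16]. The quantity $\chi_F$ is the average of the periodic function $S$ over a centered Gaussian momentum of width $k_F$. Since $|p|^{-2}$ is integrable in three dimensions, (20) gives $\chi_F\le C\Phi(k_F)$. Conversely, the region $|p|_1\le k_F$ has a fixed Gaussian weight, and $S\ge\Phi(k_F)-C$ there. As $\chi_F\ge1$, we get $\Phi(k_F)\le C\chi_F$.

Next we compare $r$ with $\Phi(k_F)$. On the Fermi surface $|k-p|_\infty\le2k_F$ and $|v(k)-v(p)|\le2|k-p|_\infty$. By (20), the numerator in (19) is at most $C\Phi(k_F)k_F^2N^2$. For $E_F\le2$ all $\cos k_i$ are nonnegative there, so $|\nabla\epsilon|^2\ge2E_F$. By cubic symmetry the denominator is $2N(v,v)\ge ck_F^2N^2$. Thus $r\le C\Phi(k_F)$.

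If $k_F\le1/4$, then $|k-p|_1\le6k_F<\pi/2$. The lower bound in (19) and properties 1–3 give

$$
r\ge\Phi(6k_F)-C\ge\tfrac1{36}\Phi(k_F)-C.
$$

If $k_F>1/4$, the infrared bound makes $\Phi(k_F)$ bounded, so $r\ge\Phi(k_F)/36-C$ holds trivially. In both cases $r\ge c$ by (2), and hence $\Phi(k_F)\le Cr$. This proves (17).

For (c), the correlations increase to their critical values as $\kappa\uparrow\kappa_c$. For $j\ne0$ these satisfy $c|j|^{-2}\le\langle s_0s_j\rangle\le C|j|^{-1}$ [17]. The limit of $\chi_F$ therefore lies between $c/k_F$ and $C/k_F^2$. In a field, $m$ is concave in $h$ by the GHS inequality and increasing in $\kappa$ by Griffiths' inequality. So

$$
r(\kappa,h,x)\le\chi(\kappa,h)\le m(\kappa,h)/h\le m_c(h)/h .
$$

The lower bound on $r(\kappa,h,x)$ is supplied by (2) and (19). Combining these bounds with (17) gives (18). ∎

Theorem 2 accounts for the main features of the measurements:

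- **Peak at $T_c$.** At any fixed $\kappa\ne\kappa_c$, both $r$ and the MR ratio remain bounded as $x\to0$, by (2) and (19). Just above $T_c$ both diverge. The resistivity and the MR thus develop a peak at the Curie point.
- **Negative MR.** In the dilute limit $\rho(B)/\rho(0)$ tends to $\chi(\kappa,h)/\chi(\kappa,0)$. This is nonincreasing in $h$ by the GHS inequality, on both sides of the transition.
- **Large MR at small magnetization.** One has $m_c(h)\to0$ as $h\to0$ [18]. Taking first $h$ and then $x$ small in (18), a field can remove nearly all of the resistivity while producing an arbitrarily small magnetization. The ratio $[1-\rho(B)/\rho(0)]/m^2$ is therefore unbounded, although the system stays metallic throughout.

Equation (17) also fixes the exponent in terms of a purely magnetic one. If the critical correlation decays as $|j|^{-1-\eta_I+o(1)}$, the MR ratio grows as $x^{-(2-\eta_I)/3+o(1)}$. The numerical value $\eta_I\approx0.036$ [19] gives $0.655$. The Ornstein–Zernike estimate of Ref. [3] corresponds to the upper end of (18).

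It is instructive to compare with the spin distribution of Ref. [4]. Weiss spins are independent, so they are covered by Theorem 1 with $\kappa=0$ and $h$ equal to the reduced molecular field. Then $S\equiv1-m^2$, and (6) gives $r=1-m^2$ at every density. At weak hybridization the molecular field description thus has $C_{\rm MR}=1$ exactly, and a zero-field resistivity that is flat above $T_c$. In this regime the large MR comes entirely from correlations between different ions.

In conclusion, the metallic IV model has a magnetoresistance that becomes arbitrarily large near $T_c$ at low carrier density, and this follows from the Kubo formula with exact Ising statistics. The result is asymptotic. It does not cover the numerical parameters of Ref. [4], for which the hybridization is not weak on the scale of $E_F-\Delta$. The limit $V\to0$ precedes the approach to $T_c$, so the mean free path always exceeds the correlation length. The limit $\eta\to0$ at fixed $V$ and the reaction of the carriers on the spins are not treated. Within these limits, Eq. (17) predicts that the resistivity of samples with different Hall densities tracks the spin correlations on the scale $k_F^{-1}$, which neutron scattering could test.

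---

[1] C. Zener, Phys. Rev. **82**, 403 (1951).

[2] Y. Shimakawa, Y. Kubo and T. Manako, Nature **379**, 53 (1996); M. A. Subramanian *et al.*, Science **273**, 81 (1996).

[3] P. Majumdar and P. B. Littlewood, Phys. Rev. Lett. **81**, 1314 (1998); Nature **395**, 479 (1998).

[4] C. I. Ventura and B. R. Alascio, arXiv:cond-mat/9702127; see also arXiv:cond-mat/9707130.

[5] M. E. Foglio and G. E. Barberis, arXiv:cond-mat/0410163.

[6] P. G. de Gennes and J. Friedel, J. Phys. Chem. Solids **4**, 71 (1958).

[7] M. E. Fisher and J. S. Langer, Phys. Rev. Lett. **20**, 665 (1968); C. Timm, M. E. Raikh and F. von Oppen, Phys. Rev. Lett. **94**, 036602 (2005).

[8] L. Erdős and H.-T. Yau, Commun. Pure Appl. Math. **53**, 667 (2000); L. Erdős, M. Salmhofer and H.-T. Yau, Ann. Henri Poincaré **8**, 621 (2007).

[9] A. Black, R. Drogin and F. Hernández, arXiv:2506.06468.

[10] *Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model*, arXiv:2612.44282.

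[11] H. Duminil-Copin, S. Goswami and A. Raoufi, Commun. Math. Phys. **374**, 891 (2020), for $\kappa>\kappa_c$; M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987), for $\kappa<\kappa_c$; J. L. Lebowitz and O. Penrose, Commun. Math. Phys. **11**, 99 (1968), for $h\neq0$.

[12] J. van den Berg and J. E. Steif, Ann. Probab. **27**, 1501 (1999); M. Harel and Y. Spinka, arXiv:1808.02333.

[13] R. B. Griffiths, C. A. Hurst and S. Sherman, J. Math. Phys. **11**, 790 (1970). The inequality states that truncated pair correlations do not increase when nonnegative fields are raised.

[14] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012), Theorem 1.3.

[15] L. Erdős, T. Krüger and D. Schröder, Forum Math. Sigma **7**, e8 (2019).

[16] M. Aizenman and H. Duminil-Copin, Ann. of Math. **194**, 163 (2021).

[17] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); B. Simon, Commun. Math. Phys. **77**, 111 (1980). For the pointwise bounds see M. Aizenman, arXiv:2112.04248, Theorem 4.3.

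[18] M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[19] F. Kos, D. Poland, D. Simmons-Duffin and A. Vichi, J. High Energy Phys. 08 (2016) 036.
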